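\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\MGL}{\mathbf{MGL}}
\newcommand{\MO}{\mathbf{MO}}
\newcommand{\MZ}{\mathbf{M}\Z}
\newcommand{\OFS}{\mathcal{O}_{F,\mathcal{S}}}
\newcommand{\s}{\mathsf{s}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\hE}{\widehat{E}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short computation of the algebraic cobordism of number fields}
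\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F42 (primary), 55N22, 55T99 (secondary)}
\keywords{Algebraic cobordism, slice filtration, number fields, formal group laws}

\begin{abstract}
We give a short proof of Kylling's description of the slice spectral sequence of
algebraic cobordism over a number field. Inverting $\rho$ kills the $2$-series of the
universal formal group law, and the differentials can then be read off from the cofiber
sequences defining the quotients of $\MGL$. The argument is integral and takes place over
the number field. It uses no realization functor, equivariant homotopy theory, Steenrod
algebra or Leibniz rule. We also recover the $2$-complete results over rings of
$\mathcal S$-integers and the real numbers.
\end{abstract}
\maketitle

\section{Introduction}

The slices of Voevodsky's algebraic cobordism spectrum $\MGL$ over a field $F$ of
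characteristic zero are sums of shifted copies of motivic cohomology, one for each
monomial in the Lazard ring $L_*=\Z[x_1,x_2,\dots]$. They give a spectral sequence from
$H^{*,*}(F;\Z)\otimes L_*$ to $\pi_{*,*}(\MGL)$. For a number field with a real place this
spectral sequence has differentials of arbitrarily large length. Kylling
\cite[Theorem 6.1]{Kyl} found its $E^\infty$-page, and so determined $\pi_{*,*}(\MGL)$ up
to extension. We reprove his theorem, with a misprint corrected, as
Theorem~\ref{thm:main}.

Our starting point is that the map $\rho\colon\{\pm1\}\to\Gm$ is a group homomorphism.
Once $\rho$ is inverted, $B\Gm$ has the same cohomology as $B\{\pm1\}$, where squaring is
trivial. So the $2$-series vanishes, and with it suitable generators $v_k=x_{2^k-1}$
(Lemma~\ref{lem:two}). The top cell of $\MGL/v_k$ then carries a homotopy class. The
products of these classes give a basis of $\rho$-inverted motivic cohomology
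(Lemma~\ref{lem:cells}), and the attaching maps of the cells give their slice
differentials (Proposition~\ref{prop:diff}). This is all that is needed, since inverting
$\rho$ does not change $H^{p,q}(F;\Z)$ for $p\geq3$.

The same argument computes $2$-complete algebraic cobordism of rings of
$\mathcal S$-integers and of $\R$, see Theorems~\ref{thm:OFS} and~\ref{thm:R}. We do not
revisit the results of \cite{Kyl} on $\zeta$-values and Morava $K$-theory.

\subsection*{Previous work}
The pattern of differentials appears in the computation of Real cobordism by Hu and Kriz
\cite{HK}. Over $\R$, Yagita \cite{Yag} studied the motivic analogue using Milnor
operations. Hill \cite{Hill} and Ormsby and {\O}stv{\ae}r \cite{OO} used the motivic Adams
spectral sequence over $\R$ and $\Q$, respectively. Heard \cite{Heard} deduced the real
motivic slice differentials from the equivariant ones. Culver, Kong and Quigley \cite{CKQ}
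deduced them from the $\rho$-Bockstein spectral sequence for $\operatorname{Ext}$ over the
motivic Steenrod algebra.

Kylling first computes the multiplicative slice spectral sequence of $\MGL/2^n$ over $\R$.
For its differentials he uses the $C_2$-equivariant realizations of $\MGL$ and $\MZ$,
Bachmann's theorem on $\rho$-inverted motivic spectra \cite{Bac}, and results of Hill,
Hopkins and Ravenel \cite{HHR} on unoriented cobordism. He then takes the limit over $n$
and makes a second computation over $F$. Here all the work over $\R$ is replaced by
Section~\ref{sec:rho}. We keep the two inputs which describe the $E^1$-page, namely the
motivic cohomology of number fields and the Hopkins--Morel--Hoyois theorem with its
consequence for slices.

Several ideas are borrowed. Detecting slice differentials after inverting an Euler class
is the method of \cite[Theorem 9.9]{HHR}, developed further by Meier, Shi and Zeng
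\cite{MSZ}. Lemma~\ref{lem:two} is a motivic version of Quillen's observation that the
$2$-series of unoriented cobordism is zero \cite{Qui}. Cells indexed by binary expansions,
as in Lemma~\ref{lem:cells}, occur in the proof of the reduction theorem in
\cite[Section 7]{HHR}. We argue in the opposite direction, starting from the motivic
counterpart of that theorem. The detection of differentials over $F$ at the real places
follows Rognes and Weibel \cite{RW} and \cite{Kyl}.

\subsection*{Organization of this paper}
Sections~\ref{sec:coh} and~\ref{sec:slice} state the two inputs. In Section~\ref{sec:rho}
we find the differentials after inverting $\rho$, and in Section~\ref{sec:main} we prove
the main theorem. Section~\ref{sec:other} is a supplement on the $2$-complete cases.

\subsection*{Notation}
Until Section~\ref{sec:other} the base is a number field $F$ with $r_1\geq0$ real
embeddings.
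\begin{center}
\small
\begin{tabular}{l|l}
$\Sph$, $\MZ$ & motivic sphere spectrum, motivic cohomology spectrum\\
$H^{p,q}$ & $H^{p,q}(F;\Z)=\pi_{-p,-q}(\MZ)$\\
$\rho$ & the class of $\{\pm1\}\to\Gm$ in $\pi_{-1,-1}(\Sph)$\\
$\f_n$, $\s_n$ & $n$th effective cover, $n$th slice\\
$x_K$, $|K|$ & a monomial in the generators $x_i\in L_i$, its degree\\
$v_k$ & $x_{2^k-1}$, for $k\geq1$\\
$l(K)$ & the least $k\geq1$ with $v_k\mid x_K$, or $\infty$ if there is none\\
$\nu_2(m)$ & $2$-adic valuation, with $\nu_2(0)=\infty$\\
$V$ & the product ring $(\Z/2)^{r_1}$
\end{tabular}
\end{center}

\section{Motivic cohomology of number fields}
\label{sec:coh}

In this section we recall the arithmetic input and invert $\rho$ in it. By the norm
residue theorem and the cohomology of the group of order two,
$H^{*,*}(\R;\Z_2)=\Z_2[\rho,u]/(2\rho)$, with $\rho$ in bidegree $(1,1)$ and $u$ in
bidegree $(0,2)$. The real embeddings define a ring map
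\[
c\colon H^{*,*}\to\oplus^{r_1}H^{*,*}(\R;\Z_2).
\]

\begin{theorem}[{\cite[Theorems 14.5, 14.6]{Lev}}]
\label{thm:coh}
Apart from $H^{0,0}=\Z$, the groups $H^{p,q}$ vanish unless $1\leq p\leq q$. The map $c$
is bijective for $p\geq3$.
\end{theorem}

This is a standard consequence of the norm residue theorem and the work of Borel,
Soul\'e and Tate; see also \cite{RW} and \cite[VI.8, VI.9]{Wei}.

For a motivic spectrum $\E$ put
\[
\Pi_m(\E)=\colim\bigl(\pi_{m,0}(\E)\xrightarrow{\rho}\pi_{m-1,-1}(\E)
\xrightarrow{\rho}\cdots\bigr),
\]
and let $\lambda\colon\pi_{a,w}(\E)\to\Pi_{a-w}(\E)$ be the canonical map. The functor
$\Pi_*$ inherits long exact sequences and products from $\pi_{*,*}$, and
$\Pi_m(\Sigma^{a,w}\E)=\Pi_{m-a+w}(\E)$. Theorem~\ref{thm:coh} gives
\begin{equation}
\label{eq:loc}
\Pi_*(\MZ)=V[u],\quad |u|=2,\qquad\text{and}\qquad
\lambda\colon H^{p,q}\xrightarrow{\ \cong\ }\Pi_{q-p}(\MZ)\quad\text{for }p\geq3.
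\end{equation}
Here $\lambda$ is $c$ followed by the substitution $\rho=1$.

The group $H^{p,p}=K^M_p(F)$ is generated by products of units \cite[Theorem 5.1]{MVW},
and a unit is a pointed map $S^0\to\Gm$. Hence $\Pi_0(\Sph)\to V$ is surjective. In
particular, every map of spectra $\MZ\to\Sigma^{a,w}\MZ$ is $V$-linear on $\Pi_*$.

\section{The slice spectral sequence and quotients of algebraic cobordism}
\label{sec:slice}

In this section we recall the homotopical input. Choose polynomial generators
$x_i\in L_i$, and map them to $\pi_{2i,i}(\MGL)$ using the formal group law of $\MGL$.
There are cofiber sequences of $\MGL$-modules
\begin{equation}
\label{eq:cone}
\Sigma^{2i,i}\MGL\xrightarrow{x_i}\MGL\to\MGL/x_i
\xrightarrow{\partial}\Sigma^{2i+1,i}\MGL.
\end{equation}
For a set $I$ of generators, $\MGL/I$ is the smash product over $\MGL$ of the
corresponding cofibers. If $I$ is infinite, this means the colimit over its finite subsets.

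\begin{theorem}[{Hopkins--Morel, Hoyois, Spitzweck;
\cite[Theorems 7.12, 8.5, Lemma 8.11]{Hoy}, \cite[Theorem 4.7]{Spi}}]
\label{thm:HMH}
The spectrum $\MGL$ is effective, and the Thom class $\vartheta\colon\MGL\to\MZ$ induces
equivalences
\[
\MGL/(x_1,x_2,\dots)\simeq\MZ\simeq\s_0(\MGL).
\]
Multiplication by the monomials of degree $n$ induces an equivalence
$\bigvee_{|K|=n}\Sigma^{2n,n}\MZ\simeq\s_n(\MGL)$. Moreover,
$\pi_{a,w}\f_n(\MGL)=0$ for $n>a-w$.
\end{theorem}

If all generators in $I$ have degree at least $n$, the cofiber of $\MGL\to\MGL/I$ is
$n$-effective. Maps from $1$-effective spectra to $\MZ$ are zero. Therefore the Thom class
has a \emph{unique} extension $\vartheta\colon\MGL/I\to\MZ$, and this identifies $\MZ$
with $\s_0(\MGL/I)$.

Applying $\pi_{*,*}$ to the tower $\f_n(\MGL)$ gives the slice spectral sequence
\[
E^1=\bigoplus_{p,q,K}H^{p,q}x_K\Longrightarrow\pi_{*,*}(\MGL).
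\]
The summand $H^{p,q}x_K$ contributes to $\pi_{2|K|-p,|K|-q}$ in filtration $|K|$. We call
$p$ its \emph{cohomological degree}. The filtration of each homotopy group is finite, and
$d^r$ raises $(p,q,|K|)$ by $(2r+1,r,r)$.

Applying $\Pi_*$ to the same tower gives a spectral sequence $\hE^r$ with
\[
\hE^1=V[u]\otimes L_*,
\]
and a map of spectral sequences $\lambda\colon E^r\to\hE^r$. Each $x\in L_n$ defines a map
$\Sigma^{2n,n}\MGL\to\MGL$, and hence a map of slice towers. The ring $\Pi_0(\Sph)$ acts on
the exact couple as well. So the differentials of $\hE^r$ are $V\otimes L_*$-linear. We
will not need convergence of $\hE^r$.

\section{Algebraic cobordism with \texorpdfstring{$\rho$}{rho} inverted}
\label{sec:rho}

In this section we compute the differentials of $\hE^r$ on all powers of $u$. Let
$J\subset L_*$ be the ideal generated by the coefficients of the $2$-series
$[2](t)=2t+\cdots$ of the universal formal group law.

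\begin{lemma}
\label{lem:two}
The map $L_*\to\Pi_*(\MGL)$ sends $J$ to zero.
\end{lemma}

\begin{proof}
Let $R=\MGL[\rho^{-1}]$, so that $\pi_{a,w}(R)=\Pi_{a-w}(\MGL)$, and let
$C=\{\pm1\}\subset\Gm$. The map $\Sigma^\infty_+C\to\Sigma^\infty_+\Gm$ is
$\mathrm{id}\vee\rho$, so its smash product with any spectrum induces an isomorphism on
$R$-cohomology. The maps $C^j\to\Gm^j$ therefore induce isomorphisms on $R$-cohomology,
and so does the map of bar constructions $BC\to B\Gm$.

We have $B\Gm\simeq\PP^\infty$ \cite[Section 4, Proposition 3.7]{MV}. The projective
bundle theorem gives $R^{*,*}(B\Gm)=R^{*,*}[[t]]$, where $t$ is the first Chern class of
the universal line bundle. The squaring homomorphism of $\Gm$ pulls $t$ back to $[2](t)$.
It is trivial on $C$, so $[2](t)$ restricts to zero on $BC$. Hence $[2](t)=0$ in
$R^{*,*}[[t]]$.
\end{proof}

In particular $2=0$ in $\Pi_*(\MGL)$, so signs play no role below.

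\begin{lemma}
\label{lem:gen}
The generators of $L_*$ can be chosen with $v_k\in J$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Let $n=2^k-1$. By Lazard's theorem \cite[Part II, Section 7]{Ada}, the part of degree
$n+1$ of the universal formal group law is
$\pm\frac12\bigl((s+t)^{n+1}-s^{n+1}-t^{n+1}\bigr)x_n$ modulo decomposables. So the
coefficient of $t^{n+1}$ in $[2](t)$ is $\pm(2^n-1)x_n$ modulo decomposables. As $2\in J$,
the ideal $J$ contains an element congruent to $x_n$ modulo decomposables. Use it in place
of $x_n$.
\end{proof}

From now on the $x_i$ are any generators with this property. By Lemma~\ref{lem:two} and
the long exact sequence of \eqref{eq:cone}, we can choose classes
\[
e_{2^k}\in\Pi_{2^k}(\MGL/v_k)\quad\text{with}\quad\partial e_{2^k}=1\in\Pi_0(\MGL).
\]
For an even integer $m\geq0$ with binary expansion $m=\sum_{k\in T}2^k$, put
\[
N_m=\MGL/(v_k:k\in T),\qquad e_m=\prod_{k\in T}e_{2^k}\in\Pi_m(N_m).
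\]
Thus $N_0=\MGL$ and $e_0=1$.

\begin{lemma}
\label{lem:cells}
We have $\vartheta(e_m)=u^{m/2}$ in $\Pi_m(\MZ)$.
\end{lemma}

\begin{proof}
Let $N'$ be the quotient of $\MGL$ by all generators other than the $v_k$, $k\in T$. By
Theorem~\ref{thm:HMH}, $\MZ\simeq N_m\wedge_{\MGL}N'$, and $\vartheta(e_m)$ corresponds to
$e_m\cdot1$. The smash product of the maps $\partial$ for $k\in T$ gives a map
\[
\theta\colon\MZ\simeq N_m\wedge_{\MGL}N'\to\Sigma^{a,w}N'
\xrightarrow{\vartheta}\Sigma^{a,w}\MZ,\qquad a-w=m,
\]
which sends $\vartheta(e_m)$ to $1$. Write $\vartheta(e_m)=bu^{m/2}$ with $b\in V$. Since
$\theta$ is $V$-linear, $b\,\theta(u^{m/2})=1$. The only unit of $V$ is $1$, so $b=1$.
\end{proof}

\begin{proposition}
\label{prop:diff}
Let $m>0$ be even, $k=\nu_2(m)$ and $r=2^k-1$. Then $u^{m/2}$ survives to $\hE^r$, and
\[
d^r(u^{m/2})=u^{(m-2^k)/2}\,v_k.
\]
\end{proposition}

\begin{proof}
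Put $N=N_{m-2^k}$. Then $N_m=N/v_k$ and $\partial e_m=e_{m-2^k}$. The generators killed in
$N$ have degree greater than $r$, so $\MGL\to N$ is an equivalence on $\f_0/\f_{r+1}$. The
differentials $d^1,\dots,d^r$ out of filtration $0$ depend only on this truncation. We may
therefore compute them in the slice tower of $N$.

Since $\Sigma^{2r,r}N$ is $r$-effective, multiplication by $v_k$ lifts to a map
$\tilde v\colon\Sigma^{2r,r}N\to\f_r(N)$. Its composite with $\f_r(N)\to\f_1(N)$ extends
to a map of cofiber sequences
\[
\begin{tikzcd}
\Sigma^{2r,r}N\ar[r,"v_k"]\ar[d] & N\ar[r]\ar[d,equal] &
N_m\ar[r,"\partial"]\ar[d] & \Sigma^{2r+1,r}N\ar[d]\\
\f_1(N)\ar[r] & N\ar[r,"\vartheta"] & \MZ\ar[r] & \Sigma^{1,0}\f_1(N).
\end{tikzcd}
\]
The third vertical map extends the Thom class, so it is $\vartheta$. By the right square,
the boundary of $u^{m/2}=\vartheta(e_m)$ in $\Pi_{m-1}(\f_1N)$ lifts to
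$\tilde v(e_{m-2^k})\in\Pi_{m-1}(\f_rN)$. This says that $u^{m/2}$ survives to the $r$th
page, and that $d^r(u^{m/2})$ is represented by the image of this lift in
$\Pi_{m-1}(\s_rN)$.

By naturality of $\f_r\to\s_r$, that image is obtained by applying
$\s_r(v_k)\colon\Sigma^{2r,r}\s_0(N)\to\s_r(N)$ to $\vartheta(e_{m-2^k})=u^{(m-2^k)/2}$.
The map $\s_r(v_k)$ is the same for $N$ as for $\MGL$, where it is the inclusion of the
summand indexed by $v_k$.
\end{proof}

\section{Algebraic cobordism of number fields}
\label{sec:main}

In this section we pass from $\hE^r$ to $E^r$. For $k\geq1$ and $q-p\geq2^k$ define
\[
g_k\colon H^{p,q}\to H^{p+2^{k+1}-1,\,q+2^k-1}
\quad\text{by}\quad
c\circ g_k=\rho^{2^{k+1}-1}u^{-2^{k-1}}\cdot c.
\]
By Theorem~\ref{thm:coh} the source is zero if $p\leq0$, and otherwise $c$ is bijective on
the target. So $g_k$ is well defined, has the same kernel as $c$, and is bijective for
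$p\geq3$. As in \cite{Kyl}, put
\[
\widetilde H^{p,q}=\ker\bigl(c|_{H^{p,q}}\bigr),\qquad
\bar H^{p,q,(k)}=\coker\bigl(g_k\colon H^{p-(2^{k+1}-1),\,q-(2^k-1)}\to H^{p,q}\bigr).
\]

\begin{theorem}
\label{thm:main}
For every number field $F$, the slice spectral sequence of $\MGL$ has
$E^\infty=\bigoplus_{p\leq q,\,K}A^{p,q,K}$, where, writing $\nu=\nu_2(q-p)$ and $l=l(K)$,
\[
A^{p,q,K}=
\begin{cases}
\bar H^{p,q,(l)}\,x_K & \text{if } l<\nu,\\
\widetilde H^{p,q}\,x_K & \text{if } 0<\nu\leq l \text{ and } \nu<\infty,\\
H^{p,q}\,x_K & \text{otherwise.}
\end{cases}
\]
\end{theorem}

\begin{proof}
Fix the weight $w=|K|-q$. The summands $H^{p,q}x_K$ of $E^1$ and $\Pi_m(\MZ)x_K$ of
$\hE^1$ are then both indexed by the pairs $(m,x_K)$ with $m=q-p\geq0$, and $\lambda$
respects this indexing. Call an index a \emph{target} in the first case of the theorem and
a \emph{source} in the second. The rule
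\[
(m,\;x_K)\longmapsto(m-2^k,\;v_kx_K)
\]
is a bijection from the sources with $\nu=k$ to the targets with $l=k$. We say that two
indices matched in this way form a \emph{couple of length} $2^k-1$. An unmatched index has
$m$ odd or $m=0$.

We prove the following by induction on $r$, for both spectral sequences at once.
\begin{quote}
The differential $d^r$ maps the source of each couple of length $r=2^k-1$ to its target,
by $g_k$ in $E^r$ and by the isomorphism $u^{-2^{k-1}}$ in $\hE^r$. It is zero on all
other summands.
\end{quote}
Each index lies in at most one couple, so the theorem follows by taking kernels and
cokernels.

Assume the claim for all earlier differentials. Then the $r$th pages arise from the first
pages by replacing each couple of length less than $r$ with a kernel and a cokernel. In
$\hE^r$ these are zero. All other summands are unchanged.

Consider $\hE^r$. Proposition~\ref{prop:diff} and $V\otimes L_*$-linearity give the claim
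on sources of length at least $r$. They also show that every target consists of eventual
boundaries, hence of permanent cycles. The summands with $m$ odd are zero, and those with
$m=0$ are permanent cycles because differentials lower $m$. This proves the claim for
$\hE^r$.

On $E^r$, the differential and the map described in the claim now have the same composite
with $\lambda$. Both vanish in cohomological degree $0$, where only $H^{0,0}$ occurs. So
both take values in cohomological degrees $p\geq2r+2$, and it suffices to show that
$\lambda\colon E^r\to\hE^r$ is injective in these degrees. On unchanged summands this is
\eqref{eq:loc}. If a summand with $p\geq2r+2$ lies in a couple of length $r'<r$, then both
members of the couple have cohomological degree at least $p-(2r'+1)\geq3$. The map between
them was bijective, so the summand is zero in $E^r$.
\end{proof}

\begin{remark}
\label{rem:compare}
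This is \cite[Theorem 6.1]{Kyl} with one inequality corrected. The second case is printed
there with a condition equivalent to $\nu<l$, although the argument given there leads to
$\nu\leq l$. Equality has to be allowed: $d^1$ maps $H^{3,5}x_1$ isomorphically onto
$H^{6,6}x_1^2$.

Our proof covers the generators chosen in \cite{Kyl}. For those, $v_k$ maps to zero in the
unoriented cobordism ring $\pi_*(\MO)$ \cite[Proposition 5.50]{HHR}, which is $L_*/J$ by
\cite{Qui}. These two facts are needed only to compare conventions.
\end{remark}

\section{Algebraic cobordism of rings of integers and the real numbers}
\label{sec:other}

In this section the base $B$ is either $\R$ or a ring of $\mathcal S$-integers $\OFS$,
where $\mathcal S$ is finite and contains the places above $2$ and $\infty$. We use the
$2$-completion of the slice tower of $\MGL_{(2)}$. The description of the slices and their
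convergence remain valid over $\OFS$ \cite[Theorem 3.1, proof of Corollary 5.9]{Spi2}. So
there is a spectral sequence
\[
E^1(B;\Z_2)=H^{*,*}(B;\Z_2)\otimes L_*\Longrightarrow\pi_{*,*}(\MGL^\wedge_2),
\]
with finite filtration in each bidegree. Theorem~\ref{thm:coh} holds for
$H^{*,*}(\OFS;\Z_2)$, except that $H^{0,0}=\Z_2$ and there is one more group
$H^{2,1}=\Pic(\OFS)\otimes\Z_2$ \cite[Theorems 14.5, 14.6]{Lev}.

Base change and completion give maps of spectral sequences
\[
\hE^r\to\oplus^{r_1}\hE^r(\R;\Z_2)\leftarrow\hE^r(\OFS;\Z_2),
\]
which are the identity of $V[u]\otimes L_*$ for $r=1$. Hence $\hE^r(B;\Z_2)$ has the
differentials found above. For $B=\R$, take $F=\Q$.

\begin{theorem}[{cf.\ \cite[Theorem 7.1]{Kyl}}]
\label{thm:OFS}
The page $E^\infty(\OFS;\Z_2)$ is the direct sum of $H^{2,1}(\OFS;\Z_2)\otimes L_*$ and
the groups $A^{p,q,K}$ of Theorem~\ref{thm:main}, formed from $H^{*,*}(\OFS;\Z_2)$.
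\end{theorem}

\begin{proof}
For degree reasons no differential enters or leaves $H^{2,1}\otimes L_*$. The proof of
Theorem~\ref{thm:main} applies unchanged to the other summands.
\end{proof}

Over $\R$ the extensions can be resolved as well. The degree count used for this is a
condensed form of the one in \cite{Kyl}; see also the appendix of \cite{GM}. Only here do
we use that the slice filtration is multiplicative \cite[Section 3.6]{Pel}.

\begin{theorem}[{cf.\ \cite[Theorem 5.8]{Kyl}}]
\label{thm:R}
Over $\R$, the ring $P=\pi_{*,*}(\MGL_2^\wedge)$ is the commutative $\Z_2$-algebra
generated by $\rho$, the $x_h$ with $h+1$ not a power of $2$, and classes $z_{k,i}$ for
$k,i\geq0$, subject to
\[
z_{0,0}=2,\qquad\rho^{2^{k+1}-1}z_{k,i}=0,\qquad
z_{k,i}z_{n,j}=z_{k,\,i+j2^{n-k}}\,z_{n,0}\quad(n\geq k).
\]
The class $z_{k,i}$ represents $u^{i2^k}v_k$, where $v_0=2$.
\end{theorem}

\begin{proof}
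The induction in the proof of Theorem~\ref{thm:main} applies with one change. Now $d^r$
takes values in degrees $p\geq2r+1$, which suffices because $\lambda$ is bijective on
$H^{p,q}(\R;\Z_2)$ for all $p\geq1$. So $E^\infty$ is the sum of the cyclic $\Z_2$-modules
generated by
\begin{enumerate}
\item[(a)] $\rho^px_K$, with $l(K)=\infty$ and $p\geq0$;
\item[(b)] $\rho^pu^{m/2}x_K$, with $l=l(K)<\nu_2(m)$ and $0\leq p<2^{l+1}-1$;
\item[(c)] $2u^{m/2}x_K$, with $(m,x_K)$ a source.
\end{enumerate}
These are free in cohomological degree $0$ and of order two otherwise. Multiplication by
$\rho$ maps degree $p$ onto degree $p+1$. So the slice filtration of $P$, indexed by $p$,
is the $\rho$-adic filtration.

If $2^{k+2}$ divides $a-2w$, then multiplication by $\rho^{2^{k+1}-1}$ is injective on
$\rho P\cap P_{a,w}$. It is enough to check this on generators (b) with $p>0$. For these,
$a-2w=p+2m$ and $2^{l+2}\mid 2m$, so $2^{\min(k,l)+2}\mid p$. As $0<p<2^{l+1}$, we get
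$k+2\leq l$ and $p\leq2^{l+1}-2^{k+2}$. Thus $p+2^{k+1}-1<2^{l+1}-1$, as required.

Any representative $z$ of $u^{i2^k}v_k$ satisfies $\rho^{2^{k+1}-1}z=\rho^{2^{k+1}}y$ for
some $y$. Put $z_{k,i}=z-\rho y$. The second relation then holds, and so does the first,
since $P_{0,0}=\Z_2$. The two sides of the third agree modulo $\rho$, are killed by
$\rho^{2^{k+1}-1}$, and have $a-2w=i2^{k+2}+j2^{n+2}$. They are equal by the previous
paragraph.

Finally, take any monomial in the generators. The third relation moves all second indices
onto one factor $z_{k,i}$ with minimal $k$. It also rewrites $z_{0,j2^n}z_{n,0}$ as
$2z_{n,j}$. So the presented algebra is spanned by monomials, one representing each
generator in (a)--(c), and those divisible by $\rho$ are killed by $2$. It therefore maps
bijectively to $P$.
\end{proof}

\begin{thebibliography}{MVW06}

\bibitem[Ada74]{Ada} J.~F. Adams, \emph{Stable homotopy and generalised homology},
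University of Chicago Press, 1974.

\bibitem[Bac18]{Bac} T.~Bachmann, \emph{Motivic and real \'etale stable homotopy theory},
Compos. Math. 154 (2018).

\bibitem[CKQ20]{CKQ} D.~Culver, H.~J. Kong and J.~D. Quigley, \emph{Algebraic slice
spectral sequences}, arXiv:2007.08682.

\bibitem[GM17]{GM} J.~P.~C. Greenlees and L.~Meier, \emph{Gorenstein duality for real
spectra}, Algebr. Geom. Topol. 17 (2017).

\bibitem[Hea19]{Heard} D.~Heard, \emph{On equivariant and motivic slices}, Algebr. Geom.
Topol. 19 (2019), arXiv:1807.09092.

\bibitem[Hil11]{Hill} M.~A. Hill, \emph{Ext and the motivic Steenrod algebra over $\R$},
J. Pure Appl. Algebra 215 (2011).

\bibitem[HHR16]{HHR} M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the
nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

\bibitem[HK01]{HK} P.~Hu and I.~Kriz, \emph{Real-oriented homotopy theory and an analogue
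of the Adams--Novikov spectral sequence}, Topology 40 (2001).

\bibitem[Hoy15]{Hoy} M.~Hoyois, \emph{From algebraic cobordism to motivic cohomology},
J. Reine Angew. Math. 702 (2015), arXiv:1210.7182.

\bibitem[Kyl19]{Kyl} J.~I. Kylling, \emph{Algebraic cobordism of number fields},
arXiv:1901.04031.

\bibitem[Lev99]{Lev} M.~Levine, \emph{$K$-theory and motivic cohomology of schemes},
preprint, 1999.

\bibitem[MSZ20]{MSZ} L.~Meier, X.~D. Shi and M.~Zeng, \emph{The localized slice spectral
sequence, norms of Real bordism, and the Segal conjecture}, arXiv:2008.04963.

\bibitem[MV99]{MV} F.~Morel and V.~Voevodsky, \emph{$\mathbb A^1$-homotopy theory of
schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem[MVW06]{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel, \emph{Lecture notes on motivic
cohomology}, Clay Math. Monogr. 2, 2006.

\bibitem[O{\O}13]{OO} K.~Ormsby and P.~A. {\O}stv{\ae}r, \emph{Motivic Brown--Peterson
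invariants of the rationals}, Geom. Topol. 17 (2013).

\bibitem[Pel11]{Pel} P.~Pelaez, \emph{Multiplicative properties of the slice filtration},
Ast\'erisque 335 (2011).

\bibitem[Qui69]{Qui} D.~Quillen, \emph{On the formal group laws of unoriented and complex
cobordism theory}, Bull. Amer. Math. Soc. 75 (1969).

\bibitem[RW00]{RW} J.~Rognes and C.~Weibel, \emph{Two-primary algebraic $K$-theory of
rings of integers in number fields}, J. Amer. Math. Soc. 13 (2000).

\bibitem[Spi10]{Spi} M.~Spitzweck, \emph{Relations between slices and quotients of the
algebraic cobordism spectrum}, Homology Homotopy Appl. 12 (2010), arXiv:0812.0749.

\bibitem[Spi20]{Spi2} M.~Spitzweck, \emph{Algebraic cobordism in mixed characteristic},
Homology Homotopy Appl. 22 (2020), arXiv:1404.2542.

\bibitem[Wei13]{Wei} C.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. 145, Amer. Math.
Soc., 2013.

\bibitem[Yag05]{Yag} N.~Yagita, \emph{Applications of Atiyah--Hirzebruch spectral
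sequences for motivic cobordism}, Proc. London Math. Soc. 90 (2005).

\end{thebibliography}

\end{document}
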